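\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\Stab}{\mathsf{Stab}_p}
\newcommand{\StabChan}{\mathsf{StabChan}_p}
\newcommand{\ACR}{\mathsf{AffCoisotRel}_{\F}}
\newcommand{\ARQ}{\mathsf{AffRel}^{Q}_{\F}}
\newcommand{\Split}{\operatorname{Split}^{\dagger}}
\DeclareMathOperator{\CPM}{CPM}
\DeclareMathOperator{\Total}{Total}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
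\newcommand{\dyad}[2]{\ket{#1}\!\bra{#2}}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\chan}[1]{\langle #1\rangle}

\title{Relational semantics for stabiliser programs by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Booth and Comfort showed that, in odd prime dimension $p$, stabiliser channels
with measurement and affine classical control are equivalent to total affine
relations with a symplectic modality, and that this semantics is fully abstract
for their language SPL. We give a short, direct proof of both statements. In the
basis of phase-point operators, the matrix of a stabiliser operation is a power
of $p$ times the incidence matrix of its relation. This property survives
composition because the nonempty fibres of an affine map all have the same size.
The proof needs neither the Lagrangian representation of the pure theory nor a
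dilation theorem.
\end{abstract}

\section{Introduction}

To verify an error-correction routine, one must be able to tell when two
stabiliser programs behave alike. Booth and Comfort~\cite{BC} reduce this
question to linear algebra over $\F$, for $p$ an odd prime. Their main result is
a symmetric monoidal equivalence
\[
  \StabChan\simeq\Total(\ARQ)
\]
between stabiliser channels and a category of total affine relations, together
with its consequence that two programs are observationally equivalent exactly
when they denote the same relation.

Their proof, which develops earlier work of Comfort~\cite{Comfort}, has three
stages:
\begin{enumerate}[nosep]
  \item \emph{pure maps} are identified, up to scalars, with affine Lagrangian
  relations, by a theorem imported from~\cite{CK,Neretin};
  \item \emph{mixed maps} are reached by applying the CPM construction to both
  sides, and computing the relational side with a symplectic Stinespring
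  dilation (see also~\cite{CdF});
  \item \emph{classical types} are added by splitting idempotents on both sides.
\end{enumerate}
Full abstraction is deduced once all three are in place.

In this article, we replace this construction by a formula. The channel
associated with a total relation $R$ acts on the phase-point operators $A_u$ by
\begin{equation}\label{eq:average}
  A_u\longmapsto\frac{1}{|R(u)|}\sum_{v\in R(u)}A_v .
\end{equation}
The $A_u$ form a basis, so the channel and the relation determine each other,
and compatibility with composition is a count of fibres. This already gives full
abstraction. Two further short arguments, one for morphisms and one for objects,
give the equivalence of categories. The first two stages above are not needed.
We also never use generators for the Clifford group, or lift a symplectomorphism
to a unitary. Beyond the definitions and elementary linear algebra, we assume
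only the Choi correspondence and the normal form of an alternating bilinear form.

Our tools come from the literature on discrete Wigner functions. The operators
$A_u$ are due to Wootters~\cite{Wootters}. The facts about them in
section~\ref{sec:basis}, which we reprove, are due to Gross~\cite{Gross}; see
also~\cite{GW}. Stabiliser operations are known to act stochastically in this
basis~\cite{MariEisert,Veitch}, and to do so functorially~\cite{GH,Schmid}. The
closest arguments to ours are the operational comparisons of the stabiliser
theory with Spekkens' toy model~\cite{CB,Spekkens}, from which we also take the
description of states by Poisson-commuting functions. For qubits, Clifford
channels have been characterised through their Choi states and
tableaux~\cite{Yashin,YE}. What we add is a derivation of the whole semantics
of~\cite{BC}, including postselection and arbitrary \dag-idempotents, from the
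phase-point basis.

\paragraph{Outline.}
Section~\ref{sec:prelim} fixes the categories to be compared.
Section~\ref{sec:incidence} attaches a relation to each stabiliser operation,
section~\ref{sec:positivity} determines which relations occur, and
section~\ref{sec:idempotents} treats the objects. Section~\ref{sec:spl} turns to
programs; its proof of full abstraction does not depend on
sections~\ref{sec:positivity} and~\ref{sec:idempotents}.

\paragraph{Contributions.}
We give direct proofs of the following results of~\cite{BC}:
\begin{itemize}[nosep]
  \item Corollary~\ref{cor:morphisms}: mixed stabiliser maps, up to scalars, are
  affine coisotropic relations;
  \item Theorem~\ref{thm:equivalence}: with classical types they form $\ARQ$,
  and the channels are the total relations;
  \item Theorem~\ref{thm:abstraction} and proposition~\ref{prop:universal}: the
  semantics of SPL is fully abstract and universal.
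\end{itemize}

\section{Preliminaries: stabiliser channels and affine relations}
\label{sec:prelim}

We restate the definitions of~\cite{BC} in coordinates. Nothing is lost, since
every symplectic space over $\F$ is isomorphic to a standard one.

\paragraph{Notation.}
Fix an odd prime $p$ and put $\chi(t)\coloneqq e^{2\pi it/p}$. We write
$\Phi\doteq\Psi$ when $\Phi=p^k\Psi$ for some $k\in\mathbb Z$. A \textbf{system}
$\Gamma$ is a finite list of qupits and pits, of length $|\Gamma|$. Its
\textbf{algebra} $\Alg_\Gamma$ is a tensor product with one factor
$M_p(\mathbb C)$ for each qupit and one factor of diagonal $p\times p$ matrices
for each pit. Its \textbf{phase space} $V_\Gamma$ is a direct sum with one summand
$\F^2$ for each qupit and one summand $\F$ for each pit. For $n$ qupits and no
pits we write $\Alg_n$ and $V_n=\{(x,z)\mid x,z\in\F^n\}$.

\subsection{The operator picture}

Let $X^a\ket y=\ket{y+a}$ and $Z^b\ket y=\chi(b\cdot y)\ket y$ for
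$a,b,y\in\F^n$. The \textbf{Pauli group} consists of the operators
$\chi(c)X^aZ^b$, and a \textbf{Clifford operator} is a unitary normalising it. A
\textbf{stabiliser state} is a unit vector spanning the joint fixed space of some
commuting Paulis. The category $\Stab$ is generated under $\circ$, $\otimes$ and
$\dagger$ by Clifford operators, stabiliser states and the scalars $p^{\pm1/2}$.

We will use two Clifford operators, the Fourier transform and the controlled
version of a Pauli $P$:
\[
  F\coloneqq p^{-1/2}\sum_{k,t\in\F}\chi(-kt)\dyad kt,\qquad
  C_P\coloneqq\sum_{t\in\F}\dyad tt\otimes P^t .
\]
Conjugation by $F$ sends $X,Z$ to $Z^{-1},X$. Conjugation by $C_P$ fixes
$Z\otimes1$, sends $X\otimes1$ to $X\otimes P$, and sends $1\otimes P'$ to
$Z^c\otimes P'$ when $PP'=\chi(c)P'P$.

Selinger's constructions~\cite{SelCPM,SelSplit} take the following concrete form:

\begin{definition}
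The \dag-compact category $\CPM(\Stab)$ consists of the maps $\Alg_n\to\Alg_m$
of the form $\rho\mapsto K(\rho\otimes1)K^\dagger$ with $K$ in $\Stab$. Its
dagger is the Hilbert--Schmidt adjoint. The category $\Split(\CPM(\Stab))$ has:
\begin{itemize}[nosep]
  \item \textbf{objects:} the nonzero maps $e$ of $\CPM(\Stab)$ with
  $e=e^\dagger=e\circ e$;
  \item \textbf{morphisms $e\to e'$:} the maps $\Phi$ of $\CPM(\Stab)$ with
  $e'\circ\Phi\circ e=\Phi$.
\end{itemize}
Such a morphism is \textbf{causal} if $\Tr\circ\,\Phi=\Tr\circ\,e$. The causal
morphisms form the category $\StabChan$ of \textbf{stabiliser channels}.
\end{definition}

Let $M_\Gamma:\Alg_{|\Gamma|}\to\Alg_\Gamma$ be the \textbf{measurement}, which
deletes the off-diagonal entries at each pit; its adjoint is the inclusion. We
identify $\Gamma$ with the object $M_\Gamma^\dagger M_\Gamma$. This map lies in
$\CPM(\Stab)$, as it copies each pit to an ancilla by $C_X$ and traces the
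ancilla out. The morphisms $\Gamma\to\Delta$ are then the maps
\begin{equation}\label{eq:operation}
  M_\Delta\circ\Psi\circ M_\Gamma^\dagger:\Alg_\Gamma\to\Alg_\Delta,
  \qquad\Psi\text{ in }\CPM(\Stab),
\end{equation}
which we call \textbf{stabiliser operations}. For these, causal means
trace-preserving.

\subsection{The relational picture}

An \textbf{affine relation} $R:V_\Gamma\to V_\Delta$ is a possibly empty affine
subspace of $V_\Gamma\oplus V_\Delta$. We write $R^\dagger$ for its converse,
put $R(u)\coloneqq\{v\mid(u,v)\in R\}$, and identify functions with their graphs.
The relation is \textbf{total} if no $R(u)$ is empty. Give $V_n$ the symplectic
form $\omega((x,z),(x',z'))=x\cdot z'-z\cdot x'$. An affine subspace is
\textbf{coisotropic} if it is empty or its linear part $L$ contains the
symplectic complement $L^\omega$.

\begin{definition}
The category $\ACR$ consists of the affine relations $V_n\to V_m$ which are
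coisotropic for $-\omega\oplus\omega$. The category $\ARQ$ has the systems as
objects, and is generated under $\circ$ and $\oplus$ by $\ACR$, the projection
$\mu:\F^2\to\F$, $(x,z)\mapsto x$, and its converse $\mu^\dagger$. Its total
relations form the subcategory $\Total(\ARQ)$.
\end{definition}

Let $\mu_\Gamma:V_{|\Gamma|}\to V_\Gamma$ apply $\mu$ at each pit, so that
$\mu_\Gamma\circ\mu_\Gamma^\dagger=1$. We define $\Split(\ACR)$ as above, from
the nonempty \dag-idempotents, and write $\mathbb P$ for the quotient of a
category by its invertible scalars.

\begin{remark}
The zero idempotent must be left out in~\cite{BC} too, although this is not said
there: it has no causal state, whereas every phase space receives a total
relation from the point. To keep it, adjoin an empty phase space to $\ARQ$. The
equivalences below then extend at once, because the only maps to or from the new
objects are the zero map and the empty relation.
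\end{remark}

We test coisotropy using equations. An \textbf{equation} of a nonempty affine
subspace is an affine function to $\F$ which vanishes on it. Any family of affine
functions which cuts out the subspace spans its equations. The \textbf{Poisson
bracket} of $f=\alpha\cdot x+\beta\cdot z+\gamma$ and
$g=\alpha'\cdot x+\beta'\cdot z+\gamma'$ is
$\{f,g\}\coloneqq\alpha\cdot\beta'-\beta\cdot\alpha'$, and $f,g$ \textbf{commute}
if it is zero. For the equations of a relation $V_n\to V_m$, we use the bracket
in the output variables minus the bracket in the input variables.

\begin{lemma}\label{lem:equations}
A nonempty affine subspace of $V_n$, or relation $V_n\to V_m$, is coisotropic if
and only if its equations commute.
\end{lemma}
\begin{proof}
Let $\Omega$ be the ambient form and $L$ the linear part. The linear parts of the
equations are the functionals $\Omega(b,-)$ with $b\in L^\Omega$, and
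$\{\Omega(b,-),\Omega(b',-)\}=\Omega(b,b')$. So they commute exactly when
$L^\Omega\subseteq(L^\Omega)^\Omega=L$.
\end{proof}

\section{Stabiliser operations as incidence matrices}
\label{sec:incidence}

\subsection{The phase-point basis}
\label{sec:basis}

The \textbf{phase-point operators} of a qupit and of a pit are
\begin{equation}\label{eq:A}
  A_{(x,z)}\coloneqq\sum_{s\in\F}\chi(2zs)\dyad{x+s}{x-s}
  \qquad\text{and}\qquad A_x\coloneqq\dyad xx .
\end{equation}
For $u\in V_\Gamma$, let $A_u$ be the tensor product over the components of $u$.
These operators are Hermitian with trace $1$. The matrices $A_{(x,z)}$ have
disjoint supports for different $x$, and for fixed $x$ their entries are distinct
characters of $s$. Hence $\Tr(A_uA_v)=p^n\delta_{uv}$, where $n$ is the number of
qupits. By dimension, $(A_u)_{u\in V_\Gamma}$ is an orthogonal basis of
$\Alg_\Gamma$.

In this basis, Paulis are affine functions. For
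$f=\alpha\cdot x+\beta\cdot z+\gamma$ on $V_n$, summing over $z$ forces
$s=-\beta/2$ in~\eqref{eq:A}, and so
\[
  P_f\coloneqq p^{-n}\sum_{u\in V_n}\chi(f(u))A_u
  =\chi\bigl(\gamma-\tfrac12\alpha\cdot\beta\bigr)X^{-\beta}Z^{\alpha}.
\]
Thus $f\mapsto P_f$ is a bijection onto the Pauli group, and the two expressions
for $P_f$ give
\begin{equation}\label{eq:pauli}
  \Tr(P_fA_u)=\chi(f(u)),\qquad
  P_fP_g=\chi\bigl(-\tfrac12\{f,g\}\bigr)P_{f+g}=\chi(-\{f,g\})P_gP_f .
\end{equation}
For a tuple $f=(f_1,\dots,f_d)$ of affine functions, summing characters gives
\begin{equation}\label{eq:Pi}
  \Pi_f\coloneqq p^{-d}\sum_{t\in\F^d}P_{t\cdot f}
  =p^{-n}\sum_{u\,:\,f(u)=0}A_u .
\end{equation}
If the $f_i$ commute, then $t\mapsto P_{t\cdot f}$ is a unitary representation
by~\eqref{eq:pauli}. In that case $\Pi_f=\Pi_{f_1}\cdots\Pi_{f_d}$ is the
orthogonal projector onto the joint fixed space of the $P_{f_i}$.

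Clifford operators permute the basis:

\begin{lemma}[\cite{Gross}]\label{lem:clifford}
For each Clifford operator $U$, there is an affine symplectomorphism $\varphi_U$
such that $UA_uU^\dagger=A_{\varphi_U(u)}$ for all $u$.
\end{lemma}
\begin{proof}
Write $U^\dagger P_fU=P_{Tf}$. The map $T$ fixes constants. Conjugating the
commutation rule in~\eqref{eq:pauli} shows that $T$ preserves brackets, and the
product rule then shows that $T$ is additive, hence $\F$-linear. So
$Tf=f\circ\varphi_U$, where the components of $\varphi_U$ are the images under
$T$ of the coordinate functions. This affine map preserves brackets, so it is
symplectic. Finally,
\[
  \Tr(P_f\,UA_uU^\dagger)=\Tr(P_{Tf}A_u)=\chi(f(\varphi_U(u)))
  =\Tr(P_fA_{\varphi_U(u)})
\]
for all $f$, and the Paulis span $\Alg_n$.
\end{proof}

\subsection{Composition by counting}

\begin{definition}
The \textbf{incidence map} of an affine relation $R:V_\Gamma\to V_\Delta$ is the
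linear map
\[
  \widehat R:\Alg_\Gamma\to\Alg_\Delta,\qquad
  \widehat R(A_u)\coloneqq\sum_{v\in R(u)}A_v .
\]
If $\Phi\doteq\widehat R$, then $R$ is the support of the matrix of $\Phi$, so it
is unique. We write $\Rel(\Phi)\coloneqq R$.
\end{definition}

The next lemma is the heart of the proof. The count in its first part is
standard, and appears for instance in the study of the Clifford
commutant~\cite{GNW}:

\begin{lemma}\label{lem:count}
Let $R$ and $S$ be affine relations, composable where necessary.
\begin{enumerate}[nosep,label=\textup{(\roman*)}]
  \item $\widehat S\circ\widehat R\doteq\widehat{S\circ R}$,\quad
  $\widehat R\otimes\widehat S=\widehat{R\oplus S}$,\quad and\quad
  $(\widehat R)^\dagger\doteq\widehat{R^\dagger}$.
  \item Some map $\Phi\doteq\widehat R$ is trace-preserving if and only if $R$ is
  total. This map is then unique, and is given by~\eqref{eq:average}.
\end{enumerate}
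\end{lemma}
\begin{proof}
The nonempty fibres of an affine map are cosets of one linear subspace, so they
have a common size, which is a power of $p$.

(i) The coefficient of $A_w$ in $\widehat S(\widehat R(A_u))$ is the size of the
fibre over $(u,w)$ of the projection
\[
  \{(u,v,w)\mid(u,v)\in R,\ (v,w)\in S\}\ni(u,v,w)\longmapsto(u,w),
\]
whose image is $S\circ R$. The other two identities hold because the basis is
multiplicative under $\otimes$, and orthogonal with constant squared norm $p^n$.

(ii) We have $\Tr A_u=1$ and $\Tr\widehat R(A_u)=|R(u)|$. The latter is the size
of the fibre over $u$ of the projection $R\to V_\Gamma$.
\end{proof}

\begin{proposition}\label{prop:sound}
Every stabiliser operation $\Phi$ satisfies $\Phi\doteq\widehat R$ for an affine
relation $R$, and $\Rel$ is a \dag-symmetric monoidal functor on stabiliser
operations.
\end{proposition}
\begin{proof}
The assignment $K\mapsto K(-)K^\dagger$ preserves $\circ$, $\otimes$ and
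$\dagger$. By~\eqref{eq:operation}, every stabiliser operation is therefore built
by these three operations from Clifford conjugations, projectors onto stabiliser
states, identity matrices regarded as states, measurements, and the scalars
$p^{\pm1}$. The first have the required form by lemma~\ref{lem:clifford}. The
second and third have it by~\eqref{eq:Pi}, with $d=0$ for the identity matrix.
By~\eqref{eq:A}, $M_\Gamma=\widehat{\mu_\Gamma}$. Lemma~\ref{lem:count}(i) now
gives both claims, since identities and symmetries are the incidence maps of
identities and symmetries.
\end{proof}

Up to a power of $p$, we may summarise as follows:
\begin{center}
\fbox{\emph{A stabiliser operation is the incidence matrix of its relation.}}
\end{center}

\section{Positivity and coisotropic relations}
\label{sec:positivity}

We next determine which relations occur. Positivity forces the equations of the
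relation to commute, and commuting equations can be imposed by a circuit. The
circuit is the usual measurement of a Pauli with one ancilla: for an affine
function $g$ and $k\in\F$,
\begin{equation}\label{eq:gadget}
  (\bra kF\otimes1)\,C_{P_g}\,(F\ket0\otimes1)
  =p^{-1}\sum_{t\in\F}\chi(-kt)P_{tg}=\Pi_{g-k}.
\end{equation}

\begin{proposition}\label{prop:coisotropic}
For an affine relation $R:V_n\to V_m$, the map $\widehat R$ lies in
$\CPM(\Stab)$ if and only if $R$ is coisotropic.
\end{proposition}
\begin{proof}
The scalar $\langle0|1\rangle=0$ lies in $\Stab$, so we may assume that $R$ is
nonempty. Put $\overline{(x,z)}\coloneqq(x,-z)$, so that $A_{\bar u}$ is the
entrywise conjugate of $A_u$. The sum $\sum_B\overline B\otimes B$ is the same for
all orthonormal bases of $\Alg_n$, whence
\begin{equation}\label{eq:bell}
  \sum_{j,k}\dyad jk\otimes\dyad jk=p^{-n}\sum_uA_{\bar u}\otimes A_u .
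\end{equation}
Let $f=(f_1,\dots,f_d)$ be a basis of the equations of
$\{(\bar u,v)\mid(u,v)\in R\}\subseteq V_{n+m}$. By~\eqref{eq:Pi}
and~\eqref{eq:bell}, the Choi matrix of $\widehat R$ is $p^m\Pi_f\neq0$. Since
$\Stab$ contains $\sum_j\ket{j,j}$, a map lies in $\CPM(\Stab)$ exactly when its
Choi matrix is a state there. Since $u\mapsto\bar u$ negates $\omega$,
lemma~\ref{lem:equations} says that $R$ is coisotropic exactly when the $f_i$
commute.

Suppose that $\Pi_f$ is a state of $\CPM(\Stab)$. Then it is positive, say
$\Pi_f=\sum_j\lambda_j\dyad{\psi_j}{\psi_j}$ with $\lambda_j>0$ and unit vectors
$\psi_j$. By~\eqref{eq:pauli} and~\eqref{eq:Pi}, we have
$\Tr(P_{f_i}\Pi_f)=\Tr\Pi_f$, that is,
$\sum_j\lambda_j\bra{\psi_j}P_{f_i}\ket{\psi_j}=\sum_j\lambda_j$. As $P_{f_i}$ is
unitary, it must fix every $\psi_j$. Applying the commutation rule
in~\eqref{eq:pauli} to $\psi_1$ shows that the $f_i$ commute.

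Conversely, suppose that the $f_i$ commute. Then the projector
$\Pi_f=\Pi_{f_1}\cdots\Pi_{f_d}$ lies in $\Stab$ by~\eqref{eq:gadget}, so
$\Pi_f=\Pi_f\,1\,\Pi_f^\dagger$ is a state of $\CPM(\Stab)$.
\end{proof}

\begin{corollary}\label{cor:morphisms}
The stabiliser operations are exactly the maps $p^k\widehat R$ with
$k\in\mathbb Z$ and $R$ in $\ARQ$. Moreover, $\ACR$ is a full subcategory of
$\ARQ$, and $\Rel$ induces $\mathbb P(\CPM(\Stab))\cong\ACR$.
\end{corollary}
\begin{proof}
By propositions~\ref{prop:sound} and~\ref{prop:coisotropic}, the maps of
$\CPM(\Stab)$ are exactly the $p^k\widehat R$ with $R$ coisotropic. In
particular, the invertible scalars are the powers of $p$, which gives the last
claim. The operation~\eqref{eq:operation} has the relation
$\mu_\Delta\circ\Rel(\Psi)\circ\mu_\Gamma^\dagger$, which lies in $\ARQ$.
Conversely, the image of $\Rel$ contains $\ACR$, $\mu$ and $\mu^\dagger$, so it
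contains $\ARQ$. This is the first claim, and its restriction to systems without
pits is the second.
\end{proof}

\section{Idempotents and classical types}
\label{sec:idempotents}

It remains to see that every \dag-idempotent is isomorphic to a system. A
symmetric idempotent relation is an equivalence relation on its domain, so we
take the quotient. This is a linear instance of Poisson reduction~\cite{MR}:

\begin{lemma}\label{lem:split}
Let $E:V_n\to V_n$ be a nonempty \dag-idempotent in $\ACR$. There are a system
$\Gamma$ and a relation $R:V_n\to V_\Gamma$ in $\ARQ$ with
$R^\dagger\circ R=E$ and $R\circ R^\dagger=1$.
\end{lemma}
\begin{proof}
The relation $E$ is an equivalence relation on an affine subspace $D$, and its
classes are cosets of one linear subspace $L$. Let $\mathcal O$ be the space of
affine functions on $V_n$ which are constant on cosets of $L$, and let
$\mathcal I\subseteq\mathcal O$ be the space of equations of $D$. For
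$h\in\mathcal I$ and $f\in\mathcal O$, both $h(v)$ and $f(v)-f(u)$ vanish for all
$(u,v)\in E$. Lemma~\ref{lem:equations} therefore gives
$\{\mathcal I,\mathcal O\}=0$.

Choose a complement in $\mathcal O$ to the sum of $\mathcal I$ and the constants.
By the normal form for alternating forms~\cite[XV, \S8]{Lang}, it has a basis
\[
  q=(a_1,b_1,\dots,a_k,b_k,c_1,\dots,c_l)
\]
in which $\{a_i,b_i\}=1$ and all other pairs commute. Let $\Gamma$ consist of $k$
qupits and $l$ pits, regard $q$ as a map $V_n\to V_\Gamma$, and put
$R\coloneqq\{(u,q(u))\mid u\in D\}$.

By the choice of complement, $q(D)$ has no nonzero equation. So $q(D)=V_\Gamma$
and $R\circ R^\dagger=1$. Two points of $D$ have the same image under $q$ exactly
when every function in $\mathcal O$ agrees on them, that is, when their
difference lies in $L$. So $R^\dagger\circ R=E$.

Finally, $\mu_\Gamma^\dagger\circ R$ is the set of pairs $(u,w)$ cut out by the
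functions $h(u)$, for $h\in\mathcal I$, and the components of
$\mu_\Gamma(w)-q(u)$. These commute, because $\{\mathcal I,\mathcal O\}=0$ and the
components of $\mu_\Gamma$ have the same brackets as those of $q$. Hence
$\mu_\Gamma^\dagger\circ R$ is coisotropic, and
$R=\mu_\Gamma\circ(\mu_\Gamma^\dagger\circ R)$ lies in $\ARQ$.
\end{proof}

\begin{theorem}[\cite{BC}]\label{thm:equivalence}
The functor $\Rel$ extends to $\Split(\CPM(\Stab))$. There are \dag-compact
equivalences
\[
  \mathbb P\bigl(\Split(\CPM(\Stab))\bigr)\simeq\ARQ\simeq\Split(\ACR),
\]
the first induced by $\Rel$, and $\Rel$ restricts to a symmetric monoidal
equivalence
\[
  \StabChan\simeq\Total(\ARQ).
\]
\end{theorem}
\begin{proof}
On the full subcategory of systems, $\Rel$ is an isomorphism modulo scalars by
corollary~\ref{cor:morphisms}. By lemma~\ref{lem:count}(ii), it matches the causal
operations bijectively with the total relations.

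Let $e$ be any object, and apply lemma~\ref{lem:split} to its relation $E$. Since
$R\circ R^\dagger=1$, the relation $R^\dagger$ is total. So there are stabiliser
operations $\iota\doteq\widehat{R^\dagger}$ and $\pi\doteq\widehat R$, scaled so
that $\iota$ preserves the trace and $\pi\iota=1$. The nonzero idempotents
$\iota\pi$ and $e$ are both multiples of $\widehat E$, so they are equal. Then
$\Tr\circ\,\pi=\Tr\circ\,\iota\pi=\Tr\circ\,e$, so $\pi$ and $\iota$ are mutually
inverse causal morphisms between $e$ and $\Gamma$. Thus both
$\Split(\CPM(\Stab))$ and $\StabChan$ are symmetric monoidally equivalent to their
full subcategories of systems. Transporting along these isomorphisms, chosen to
be identities on systems, extends $\Rel$. The extension sends $\Phi:e\to e'$ to
$R'\circ\Rel(\Phi)\circ R^\dagger$, so it preserves the dagger. Its coherence maps
are invertible relations, hence unitary, so it is \dag-compact.

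For the remaining equivalence, send $\Gamma$ to
$\mu_\Gamma^\dagger\circ\mu_\Gamma$ and $S:V_\Gamma\to V_\Delta$ to
$\mu_\Delta^\dagger\circ S\circ\mu_\Gamma$. By corollary~\ref{cor:morphisms}, this
is a \dag-symmetric monoidal functor $\ARQ\to\Split(\ACR)$. It is fully faithful
because $\mu\circ\mu^\dagger=1$. Every object $E$ is unitarily isomorphic to one
in its image, by $\mu_\Gamma^\dagger\circ R$.
\end{proof}

\section{Case study: full abstraction for SPL}
\label{sec:spl}

\subsection{Syntax and semantics}

A well-formed SPL program $\Gamma\vdash c\triangleright\Delta$ is a sequence of
atomic commands with matching types. The environments $\Gamma$ and $\Delta$ are
systems whose registers carry names, drawn from an unlimited supply. Each command
has a channel $\chan c$ and a relation $\den c$. These act as follows on the
registers which the command mentions, and as the identity elsewhere:
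\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
\textbf{Command} & \textbf{Channel} & \textbf{Relation}\\\hline
classical & $\dyad tt\mapsto\dyad{g(t)}{g(t)}$ & $t\mapsto g(t)$\\
$\mathbf{qinit}$ & $1\mapsto\dyad00$ & $\{(\bullet,(0,z))\mid z\in\F\}$\\
${*}{=}\,U$, for $U$ Clifford & $\rho\mapsto U\rho U^\dagger$
  & $u\mapsto\varphi_U(u)$\\
$\mathbf{meas}$ & $\rho\mapsto\sum_x\bra x\rho\ket x\,\dyad xx$
  & $(x,z)\mapsto x$\\
$\mathbf{ctrl}_P$, for $P\propto X^aZ^b$
  & $\dyad tt\otimes\rho\mapsto\dyad tt\otimes P^t\rho P^{-t}$
  & $(t,u)\mapsto(t,u+t(a,b))$
\end{tabular}
\end{center}
The classical commands are $\mathbf{skip}$, $\mathbf{init}$, $\mathbf{disc}$ and
assignment of an affine function $B$ of some pits to fresh pits. For these, $g$ is
respectively the identity, $\bullet\mapsto0$, $t\mapsto\bullet$ and
$t\mapsto(t,B(t))$. The maps $\varphi_U$ of lemma~\ref{lem:clifford} are those
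tabulated in~\cite{BC}, with $F$ as above and the phase gate
$\ket y\mapsto\chi(-y^2/2)\ket y$.

Both $\chan{-}$ and $\den{-}$ send sequencing to composition. The operational
semantics applies the atomic channels in turn, so running $c$ on a density
operator $\rho$ returns $\chan c(\rho)$. Programs $c$ and $d$ of the same type are
\textbf{observationally equivalent} if $a;c;b$ and $a;d;b$ return the same state
on every input, for all programs $a$ and $b$ of suitable types.

\subsection{Full abstraction and universality}

\begin{theorem}[Full abstraction \cite{BC}]\label{thm:abstraction}
Programs $c$ and $d$ of the same type are observationally equivalent exactly when
$\den c=\den d$.
\end{theorem}
\begin{proof}
Density operators span $\Alg_\Gamma$ and we may take $a=b=\mathbf{skip}$, so
observational equivalence means $\chan c=\chan d$. We claim that
\begin{equation}\label{eq:adequacy}
  \chan c\doteq\widehat{\den c}.
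\end{equation}
This is immediate for classical commands, and is lemma~\ref{lem:clifford} for
Clifford gates. The other three rows are read off from~\eqref{eq:A}: we have
$\sum_zA_{(0,z)}=p\dyad00$, the diagonal of $A_{(x,z)}$ is $A_x$, and conjugation
by $X^aZ^b$ sends $A_u$ to $A_{u+(a,b)}$. Lemma~\ref{lem:count}(i)
extends~\eqref{eq:adequacy} to all programs.

Hence $\den c$ is the support of the matrix of $\chan c$, while $\chan c$ is the
unique trace-preserving multiple of $\widehat{\den c}$. Each determines the other.
\end{proof}

Every total relation is also denoted by a program. We use a form of gate
teleportation~\cite{GiedkeCirac,GottesmanChuang}, in which the program guesses an
output, measures the error, and corrects it:

\begin{proposition}[Universality]\label{prop:universal}
Every morphism of $\Total(\ARQ)$ is $\den c$ for some program $c$. Consequently,
every stabiliser channel between systems is $\chan c$ for some program $c$.
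\end{proposition}
\begin{proof}
The relations $\mu$ and $\mu^\dagger$ are denoted by $\mathbf{meas}$ and by
$\mathbf{qinit};\mathbf{ctrl}_X;\mathbf{disc}$. Qupits can be discarded by
$\mathbf{meas};\mathbf{disc}$, and renamed by swapping with fresh ones. Replacing
$R$ by $\mu_\Delta^\dagger\circ R\circ\mu_\Gamma$, we may therefore assume that
$R:V_n\to V_m$ is total and coisotropic.

Let $f=(f_1,\dots,f_d)$ be a basis of its equations. By totality, no nonzero
equation depends on the input alone. So the linear map $v\mapsto f(0,v)-f(0,0)$ is
onto $\F^d$, and has a linear right inverse $\sigma$. The functions
$g_i(u,w)\coloneqq f_i(u,\bar w)$ commute on $V_{n+m}$. Consider the following
program.
\begin{enumerate}[nosep]
  \item Prepare $m$ Bell pairs, using $F$ and $C_X$. By~\eqref{eq:bell}, their
  relation is $\{(\bar v,v)\mid v\in V_m\}$.
  \item Measure the $P_{g_i}$ on the input and the first halves of the pairs,
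  using~\eqref{eq:gadget}, and discard these qupits. The outcome $k\in\F^d$ has
  effect $\Pi_{g-k}$. By~\eqref{eq:Pi}, $\Tr(\Pi_{g-k}A_y)=\delta_{g(y),k}$, so
  the relation of this step is the function $g$.
  \item Translate the second halves by $-\sigma(k)$ using controlled Paulis, and
  discard $k$.
\end{enumerate}
By~\eqref{eq:adequacy}, its denotation relates $u$ to the points
$v-\sigma(f(u,v))$ with $v\in V_m$. Each such point lies in $R(u)$, and each
$v\in R(u)$ arises from itself. So the denotation is $R$. The claim about
channels follows from corollary~\ref{cor:morphisms} and
lemma~\ref{lem:count}(ii).
\end{proof}

\section{Conclusion}

We have obtained the relational semantics of stabiliser programs by taking
supports of matrices in a single basis. Counting fibres gives functoriality,
normalisation and full abstraction. Positivity gives coisotropy, and taking
quotients gives the classical types.

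The argument also shows where the hypotheses enter. The prime must be odd
for~\eqref{eq:A} to define a basis, and we have not treated the qubit CSS variant
remarked on in~\cite{BC}. The classical operations must be affine for the fibres
in lemma~\ref{lem:count} to have equal size. Once multiplication of pits is
allowed, the matrices remain nonnegative and their supports still compose as
relations, but a support no longer determines the probabilities.

\begin{thebibliography}{99}\small

\bibitem{BC} R.~I. Booth and C.~Comfort.
Denotational semantics for stabiliser quantum programs.
arXiv:2511.22734, 2025 (the version followed here). Also in \emph{FSCD 2026},
doi:10.4230/LIPIcs.FSCD.2026.8.

\bibitem{CB} L.~Catani and D.~E. Browne.
Spekkens' toy model in all dimensions and its relationship with stabilizer
quantum mechanics. arXiv:1701.07801, 2017.

\bibitem{Comfort} C.~Comfort.
The algebra for stabilizer codes. arXiv:2304.10584, 2023.

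\bibitem{CdF} C.~Comfort and G.~de~Felice.
The delayed stabilizer ZX-calculus. arXiv:2607.04015, 2026.

\bibitem{CK} C.~Comfort and A.~Kissinger.
A graphical calculus for Lagrangian relations. arXiv:2105.06244, 2021.

\bibitem{GH} A.~Gheorghiu and C.~Heunen.
Ontological models for quantum theory as functors. arXiv:1905.09055, 2019.

\bibitem{GiedkeCirac} G.~Giedke and J.~I. Cirac.
Characterization of Gaussian operations and distillation of Gaussian states.
\emph{Phys. Rev. A} 66:032316, 2002.

\bibitem{GottesmanChuang} D.~Gottesman and I.~L. Chuang.
Demonstrating the viability of universal quantum computation using teleportation
and single-qubit operations. \emph{Nature} 402:390--393, 1999.

\bibitem{Gross} D.~Gross.
Hudson's theorem for finite-dimensional quantum systems.
\emph{J. Math. Phys.} 47:122107, 2006.

\bibitem{GNW} D.~Gross, S.~Nezami and M.~Walter.
Schur--Weyl duality for the Clifford group with applications.
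\emph{Commun. Math. Phys.} 385:1325--1393, 2021.

\bibitem{GW} D.~Gross and M.~Walter.
Stabilizer information inequalities from phase space distributions.
arXiv:1302.6990, 2013.

\bibitem{Lang} S.~Lang.
\emph{Algebra}, revised third edition. Springer, 2002.

\bibitem{MariEisert} A.~Mari and J.~Eisert.
Positive Wigner functions render classical simulation of quantum computation
efficient. \emph{Phys. Rev. Lett.} 109:230503, 2012.

\bibitem{MR} J.~E. Marsden and T.~Ratiu.
Reduction of Poisson manifolds. \emph{Lett. Math. Phys.} 11:161--169, 1986.

\bibitem{Neretin} Y.~A. Neretin.
\emph{Lectures on Gaussian Integral Operators and Classical Groups}.
European Mathematical Society, 2011.

\bibitem{Schmid} D.~Schmid, H.~Du, J.~H. Selby and M.~F. Pusey.
Uniqueness of noncontextual models for stabilizer subtheories.
arXiv:2101.06263, 2021.

\bibitem{SelCPM} P.~Selinger.
Dagger compact closed categories and completely positive maps.
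\emph{Electron. Notes Theor. Comput. Sci.} 170:139--163, 2007.

\bibitem{SelSplit} P.~Selinger.
Idempotents in dagger categories.
\emph{Electron. Notes Theor. Comput. Sci.} 210:107--122, 2008.

\bibitem{Spekkens} R.~W. Spekkens.
Quasi-quantization: classical statistical theories with an epistemic restriction.
In \emph{Quantum Theory: Informational Foundations and Foils}. Springer, 2016.

\bibitem{Veitch} V.~Veitch, C.~Ferrie, D.~Gross and J.~Emerson.
Negative quasi-probability as a resource for quantum computation.
\emph{New J. Phys.} 14:113011, 2012.

\bibitem{Wootters} W.~K. Wootters.
A Wigner-function formulation of finite-state quantum mechanics.
\emph{Ann. Phys.} 176:1--21, 1987.

\bibitem{Yashin} V.~I. Yashin.
A streamlined demonstration that stabilizer circuits simulation reduces to
Boolean linear algebra. arXiv:2504.14101, 2025.

\bibitem{YE} V.~I. Yashin and M.~A. Elovenkova.
Characterization of non-adaptive Clifford channels. arXiv:2311.06133, 2023.

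\end{thebibliography}
\end{document}
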